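\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\mathbf C}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\calh}{{\cal H}}
\newcommand{\calm}{{\cal M}}
\newcommand{\cala}{{\cal A}}
\newcommand{\calf}{{\cal F}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fr}{{\mathfrak r}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ket}[1]{{\vert{#1}\rangle}}
\newcommand{\bra}[1]{{\langle{#1}\vert}}
\newcommand{\head}[1]{\par\medskip\noindent{\bfseries #1}\quad}
\newcommand{\pf}{\par\smallskip\noindent{\it Proof.}\ }
\newcommand{\qedd}{\hfill$\Box$\par\medskip}

\begin{document}

\title{\sl Universality of Holonomic Quantum Computation\\
on Every Loss-Invariant Bosonic Code}
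\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fujii computed the non-abelian Berry connection of two Kerr qubits
controlled by displacers, squeezers and a beam splitter, and asked for its
holonomy group. We solve this problem with the Kerr qubits replaced by any
finite-dimensional space of $n$-mode states that is invariant under the
annihilation operators. Kerr qudits, photon blockade spaces and the span of
any finite set of coherent states are examples.

The holonomy group is always the full unitary group, and no squeezing is
needed: the displacements and one generic phase shifter suffice. The phase
shifter cannot be omitted, even for one mode. If squeezing is allowed, one
explicit family with two real parameters is universal for all these codes
at once.
\end{abstract}

\section{Introduction}

This paper continues the study of the optical holonomic quantum computer
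in \cite{F}.

In the scheme of Zanardi and Rasetti \cite{ZR}, information is stored in a
degenerate eigenspace of a Hamiltonian. The gates are the Wilczek--Zee
holonomies \cite{WZ} of loops of control parameters, and the model is
universal when every unitary matrix is such a holonomy. In the optical model
of Pachos and Chountasis \cite{PC} the eigenspace is the vacuum of the Kerr
Hamiltonian $\sum_jN_j(N_j-1)$ and the controls are Gaussian unitaries. For
two qubits Fujii \cite{F} wrote down the connection on a parameter space of
real dimension $12$. He left its curvature and holonomy group undetermined,
and proposed a larger family of dimension $18$.

For Kerr qubits universality is now known. It was obtained from explicit
gates in \cite{PC} and from covariant derivatives of the curvature by
Lucarelli \cite{L1,L2}. Pinske, Burgtorf and Scheel \cite{PBS} extended the
second method to excited levels of the two-mode Kerr Hamiltonian, where they
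found many reducible connections. For spaces spanned by coherent states,
Albert et al.\ \cite{A} proved universality when the states are well
separated and can be moved individually and made to collide. Recently
Garcia-Nila, Lanka and Brun \cite{GLB} obtained holonomic $Z$ rotations of a
four-component cat code from a squeezing path. Related results by dynamical
methods are the Zeno gates on cat qubits of \cite{M} and the universal
control of a one-mode blockade space in \cite{Y}.

These works treat particular spaces. We show that one property of the Kerr
vacuum already forces universality, namely its invariance under the
annihilation operators. We call a finite-dimensional space with this
property a loss-invariant code. There is one such code for each ideal of
finite codimension in $\C[z_1,\dots,z_n]$. For every one of them we prove
the following.
\begin{itemize}
\item Displacements and one generic phase shifter give the full unitary
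group as holonomy group. This is the main result (sect.~3.3). The two
families of \cite{F} are also universal on every two-mode code.
\item Neither the phase shifter nor the loss invariance can be dropped
(sect.~4).
\item Two fixed Hamiltonians of degree two, depending only on $n$, give a
universal family with the least possible number of parameters (sect.~5).
\end{itemize}
In particular, any constellation of coherent states, at any separation, is
controlled exactly by rigid motions of phase space alone.

The key step is a theorem on commuting matrices, proved in Appendix A. Our
results assert the existence of loops. We give no bound on their length and
make no claim about fault tolerance.

\section{Mathematical Foundation of Gaussian Holonomy}

We first fix notation and recall the facts on holonomy that we use.
Let $\calh$ be the Fock space of $n$ modes, with
$[a_j,a_k^\dagger]=\delta_{jk}$ and $N_j=a_j^\dagger a_j$. A Gaussian
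unitary is a product of exponentials of anti-hermitian polynomials of degree
at most two in the $a_j,a_j^\dagger$. A {\it Gaussian family} is a smooth map
$Z$ from a connected manifold $\calm$ to the Lie group of these unitaries.
The form $\omega=Z^{-1}dZ$ takes values in such polynomials.

Let $F_0\subset\calh$ be a space of Schwartz vectors with orthonormal basis
$\ket{vac}=(v_1,\dots,v_m)$. For a polynomial $X$ we write
\[
 \phi(X)=\bra{vac}X\ket{vac}
\]
for its compression to $F_0$, an $m\times m$ matrix. As in \cite{F}, the
connection and curvature of the bundle with fibers $Z(p)F_0$, $p\in\calm$,
are $\cala=\phi(\omega)$ and $\calf=d\cala+\cala\wedge\cala$. The
Maurer--Cartan equation $d\omega=-\omega\wedge\omega$ gives the curvature
without any differentiation:
\begin{equation}\label{curv}
 \calf(u,v)=[\phi(\omega(u)),\phi(\omega(v))]-\phi([\omega(u),\omega(v)]).
\end{equation}

For a piecewise smooth path $\gamma$ let $T(t)$ solve
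$\dot T=T\cala(\dot\gamma)$, $T(0)=1$. The matrices $T(1)$ of loops at $p$
form the holonomy group, a Lie subgroup of $U(m)$. We write $\fh_p$ for its
Lie algebra. At the base point we write $Hol(\cala)$ and $\fh$. The following
facts are standard \cite[Ch.~II]{KN}.
\begin{itemize}
\item[(H1)] $T(t)\,\fh_{\gamma(t)}\,T(t)^{-1}=\fh_{\gamma(0)}$.
\item[(H2)] The values of $\calf$ at $p$ lie in $\fh_p$.
\item[(H3)] If $\cala$ takes values in a subalgebra of $u(m)$, then
$Hol(\cala)$ lies in the corresponding connected subgroup.
\end{itemize}
Since $U(m)$ is connected, $\fh=u(m)$ implies that every unitary matrix is
exactly the holonomy of a loop.

We call a set of matrices {\it irreducible} if it has no invariant subspace
other than $0$ and the whole space. By Schur's lemma only scalars commute
with such a set.

\head{Lemma 2-1} If a fixed matrix $\sigma$ lies in $\fh_p$ for all $p$, then
$[\cala(v),\sigma]\in\fh_p$ for every $p$ and every tangent vector $v$ at $p$.

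\pf Take a path with $\gamma(0)=p$ and $\dot\gamma(0)=v$. By (H1),
$T(t)\sigma T(t)^{-1}\in\fh_p$. Differentiate at $t=0$. \qedd

\head{Lemma 2-2} Let $\fk_0\subset\fk$ be subalgebras of $u(m)$, with $\fk_0$
irreducible and $i1\in\fk_0$. If $X\in u(m)$ and $[X,\fk_0]\subset\fk$, then
$X\in\fk$.

\pf The orthogonal complement $\fk^\perp$ for the trace form is stable under
$\ad\fk$. So the component $X^\perp$ of $X$ in $\fk^\perp$ satisfies
$[X^\perp,\fk_0]\subset\fk\cap\fk^\perp=0$. Hence $X^\perp$ is a scalar. It is
orthogonal to $i1$, so it is zero. \qedd

\section{Holonomic Quantum Computation}

We now choose the space $F_0$ and apply the preceding section to it.

\subsection{Loss-Invariant Codes}

\head{Definition} A {\it loss-invariant code} is a nonzero
finite-dimensional subspace $F_0\subset\calh$ with $a_jF_0\subset F_0$ for
all $j$.

\medskip
We use the Bargmann representation, in which $a_j=\partial/\partial z_j$.
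The next lemma is the classical duality of Macaulay.

\head{Lemma 3-1-1} The loss-invariant codes of dimension $m$ are the spaces
\[
 F_I=\{f\in\calh\ \vert\ P(a_1,\dots,a_n)f=0\ \mbox{for all}\ P\in I\},
\]
where $I\subset\C[z_1,\dots,z_n]$ is an ideal of codimension $m$. They consist
of Schwartz vectors.

\pf The pairing $(P,f)\mapsto(P(\partial)f)(0)$ identifies the formal power
series killed by $I(\partial)$ with the dual of $\C[z]/I$. Since $I$ has
finite codimension, it contains a monic polynomial $Q_j(z_j)$ for each $j$.
So these series are exponential polynomials, that is, finite combinations of
displaced Fock states. Thus $F_I$ has dimension $m$, and it is clearly
invariant.

Conversely, given $F_0$, put $I=\{P\ \vert\ P(a)F_0=0\}$. If
$(P(\partial)f)(0)=0$ for all $f\in F_0$, then by invariance every derivative
of $P(\partial)f$ vanishes at $0$, so $P\in I$. Hence $I$ has codimension at
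most $\dim F_0$. As $F_0\subset F_I$, we get $F_0=F_I$. \qedd

If $P_1,\dots,P_r$ generate $I$, then $F_I$ is the vacuum of
\begin{equation}\label{ham}
 H_0=\sum_{k=1}^rP_k(a)^\dagger P_k(a),
\end{equation}
and $ZH_0Z^{-1}$ is the isospectral family to be driven adiabatically.
If the $Q_j$, of degrees $k_j$, are among the generators, then
$H_0\ge\frac12\sum_j(a_j^\dagger)^{k_j}a_j^{k_j}-\mbox{const}$, because lower
powers of $a_j$ are small relative to $a_j^{k_j}$. The Friedrichs extension
of $H_0$ then has discrete spectrum, so the vacuum is gapped.

Here are three classes of examples.
\begin{itemize}
\item $I=(z_1^k,\dots,z_n^k)$ gives $n$ Kerr qudits with $k$ levels. Since
$(a^\dagger)^2a^2=N(N-1)$, the model of \cite{F} is the case $n=k=2$.
\item Other monomial ideals give blockade spaces. A generator $z_jz_k$ with
$j\ne k$ adds the cross-Kerr term $N_jN_k$ to (\ref{ham}).
\item The ideal of $m$ distinct points of $\C^n$ gives the span of the
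corresponding coherent states. The cat manifolds $\ker(a^m-\alpha^m)$ are
the simplest case.
\end{itemize}

From now on $F_0$ is a loss-invariant code of dimension $m$, and we put
$B_j=\phi(a_j)$.

\head{Lemma 3-1-2} The matrices $B_1,\dots,B_n$ commute, and
\begin{equation}\label{rule}
 \phi(a_j^\dagger)=B_j^\dagger,\quad \phi(a_ja_k)=B_jB_k,\quad
 \phi(a_j^\dagger a_k)=B_j^\dagger B_k .
\end{equation}
The set $\{B_j,B_j^\dagger\}_{j=1}^n$ is irreducible.

\pf The first claims hold because $B_j$ is the restriction of $a_j$ to $F_0$.
Suppose that $F'\subset F_0$ is a nonzero proper subspace invariant under all
$B_j$ and $B_j^\dagger$. Then so is its orthogonal complement $F''$ in $F_0$.
Each of $F'$ and $F''$ contains a joint eigenvector of the commuting
operators $a_j$, that is, a multiple of some $e^{\alpha\cdot z}$. But
$\langle e^{\alpha\cdot z}\vert e^{\beta\cdot z}\rangle
=e^{\bar\alpha\cdot\beta}\ne0$, a contradiction. \qedd

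Formulas (\ref{curv}) and (\ref{rule}) express the connection and the
curvature of any Gaussian family through the $B_j$. One puts each polynomial
in normal order and replaces $a_j$ by $B_j$.

\subsection{Families Containing the Displacements}

For $\alpha\in\C^n$ we set
\[
 L_\alpha=\alpha\cdot a^\dagger-\bar\alpha\cdot a,\qquad
 D(\alpha)=e^{L_\alpha}.
\]
Let $\fk_0\subset u(m)$ be the Lie algebra generated by $i1$ and all
$\phi(L_\alpha)$. It is irreducible by Lemma 3-1-2. The next lemma follows
the pattern of Wang's description of the holonomy of invariant connections
\cite[Ch.~II, \S11]{KN}.

\head{Lemma 3-2-1} For $Z=D(\alpha)$ on any connected open subset of $\C^n$,
we have $\fh_p=\fk_0$ at every point $p$.

\pf We have
$\omega=L_{d\alpha}+\frac12(\bar\alpha\cdot d\alpha-\alpha\cdot d\bar\alpha)$.
So $\cala$ takes values in $\fk_0$, and $\fh_p\subset\fk_0$ by (H3). By
(\ref{curv}) the curvature is constant:
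\begin{equation}\label{dcurv}
 \calf(\xi,\eta)=[\phi(L_\xi),\phi(L_\eta)]
 -(\xi\cdot\bar\eta-\bar\xi\cdot\eta)1 .
\end{equation}
Put $\fr=\bigcap_p\fh_p$. It contains the matrices (\ref{dcurv}) by (H2), and
it is an ideal of $\fk_0$ by Lemma 2-1.

In $\fk_0/\fr$ the brackets of the generators are central by (\ref{dcurv}),
so this quotient is nilpotent. As an irreducible subalgebra of $u(m)$
containing $i1$, the algebra $\fk_0$ is the sum of $i\R1$ and a semisimple
ideal. That ideal must therefore lie in $\fr$. Finally
$\tr\calf(\xi,i\xi)=2im\vert\xi\vert^2\neq0$ for $\xi\ne0$, so $\fr=\fk_0$.
\qedd

Once the displacements are present, the holonomy group can be read off from
the connection.

\head{Proposition 3-2-2} Let $O\subset\C^n$ be a connected open set and
$\Gamma$ a Gaussian family on a connected manifold $\Lambda$. On
$\calm=O\times\Lambda$ let
\begin{equation}\label{normal}
 Z(\alpha,\lambda)=e^{i\chi(\alpha,\lambda)}\,\Gamma(\lambda)\,
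 D(C_\lambda\alpha),
\end{equation}
where $\chi$ is real and smooth, and the $C_\lambda$ are invertible
real-linear maps depending smoothly on $\lambda$. Then $Hol(\cala)$ is the
connected group whose Lie algebra is generated by $\fk_0$ and the values of
$\phi(\Gamma^{-1}d\Gamma)$.

\pf On a slice $\lambda=\mbox{const}$ the connection is that of Lemma 3-2-1,
up to a linear change of coordinates and the exact scalar form $i\,d\chi$.
Neither affects the holonomy group. Hence $\fk_0\subset\fh_p$ for all
$p\in\calm$. Lemmas 2-1 and 2-2 now show that $\cala(v)\in\fh_p$ for every
tangent vector $v$ at $p$.

Along a path $\gamma$ from the base point, (H1) gives
\[
 \dot TT^{-1}=T\cala(\dot\gamma)T^{-1}\in\fh .
\]
So $T(t)$ stays in the connected group of $\fh$, and by (H1) again
$\fh_p=\fh$ for all $p$. Thus $\fh$ contains $\fk_0$ and all values of
$\cala$. By (H3), $Hol(\cala)$ is the connected group of the algebra that
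they generate.

It remains to note that $\omega-\Gamma^{-1}d\Gamma$ takes values in
polynomials of degree at most one, whose compressions lie in $\fk_0$. \qedd

The holonomy algebra is thus an algebra generated by compressed
Hamiltonians, as in quantum Zeno control. Burgarth et al.\ \cite{B} showed
that compression can enlarge a Lie algebra enormously. We shall see that for
loss-invariant codes the enlargement is always as large as possible.

\subsection{Main Result}

The following statement is about matrices only.

\head{Proposition 3-3-1} Let $B_1,\dots,B_n$ be commuting complex $m\times m$
matrices such that $\{B_j,B_j^\dagger\}_{j=1}^n$ is irreducible. Then the
matrices
\[
 1,\qquad B_j,\qquad B_j^\dagger,\qquad B_j^\dagger B_k\qquad(1\le j,k\le n)
\]
generate $gl(m,\C)$ as a complex Lie algebra.

\medskip
The proof is in Appendix A. The generators of beam splitters and phase
shifters form the Lie algebra
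\[
 \fp=\Big\{\,i\sum_{j,k}h_{jk}a_j^\dagger a_k\ \Big\vert\ h=h^\dagger\Big\}.
\]
For $c\in\C^n$ we put $N_c=(c\cdot a)^\dagger(c\cdot a)$. For $c\ne0$ this is
a multiple of the number operator of one mode. Let $\fk(c)$ be the Lie
algebra generated by $\fk_0$ and $i\phi(N_c)$.

\head{Lemma 3-3-2} For all $c$ outside a proper real algebraic subset of
$\C^n$, the algebra $\fk(c)$ contains $\phi(\fp)$.

\medskip
The proof is in Appendix B. We can now state the main theorem.

\head{Theorem 3-3-3} Let $F_0$ be any loss-invariant code of dimension $m$ in
$n$ modes. Then $Hol(\cala)=U(m)$ for each of the following families.
\begin{itemize}
\item[(i)] $Z(\alpha,K)=D(\alpha)e^K$, with $(\alpha,K)\in\C^n\times\fp$.
\item[(ii)] $Z(\alpha,\theta)=D(\alpha)e^{i\theta N_c}$, with
$(\alpha,\theta)\in\C^n\times\R$. Here $c$ is any fixed vector outside a
proper real algebraic subset of $\C^n$ that depends on $F_0$. If $n=1$, any
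$c\ne0$ will do.
\end{itemize}
The conclusion still holds if the loops are confined to an arbitrarily small
neighborhood of the origin.

\pf Restrict the parameters to a product of small balls. Both families have
the form (\ref{normal}), because conjugation by $e^K$ rotates the argument
of $D$. By Proposition 3-2-2, $\fh$ contains $\fk_0$ and $\phi(\fp)$ in case
(i), and $\fh=\fk(c)$ in case (ii). By Lemma 3-3-2 it contains $\phi(\fp)$ in
case (ii) as well. For $n=1$ this is immediate, since $\fp=i\R N_c$.

By (\ref{rule}), the complexification of $\fh$ therefore contains $1$, $B_j$,
$B_j^\dagger$ and $B_j^\dagger B_k$. Lemma 3-1-2 and Proposition 3-3-1 give
$\fh=u(m)$. \qedd

\head{Corollary 3-3-4} Take any $m$ distinct coherent states of one mode.
Every unitary operator on their span is the holonomy of a loop of rigid
translations and rotations of the phase plane.

\medskip
We return to the families of \cite{F}. For $n=2$ put
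\[
 S_j(\beta)=e^{(\beta a_j^{\dagger2}-\bar\beta a_j^2)/2},\quad
 U(\xi)=e^{\xi a_1^\dagger a_2-\bar\xi a_2^\dagger a_1},\quad
 V(\zeta)=e^{\zeta a_1^\dagger a_2^\dagger-\bar\zeta a_1a_2},
\]
and let $D_j$ displace the $j$-th mode. The family of \cite[sect.~3.3]{F} is
\begin{equation}\label{fujii}
 Z=D_1(\alpha_1)S_1(\beta_1)U(\xi)V(\zeta)D_2(\alpha_2)S_2(\beta_2).
\end{equation}
The $18$-dimensional family of \cite[sect.~5]{F} contains it as a slice.

\head{Corollary 3-3-5} Both families have $Hol(\cala)=U(m)$ on every
loss-invariant code in two modes.

\pf It is enough to treat (\ref{fujii}). Put
$\lambda=(\beta_1,\xi,\zeta,\beta_2)$ and $\Gamma=S_1UVS_2$. Then
$Z=\Gamma\,(\Gamma^{-1}D_1\Gamma)(S_2^{-1}D_2S_2)$. This has the form
(\ref{normal}) with $C_0=\mbox{id}$, so $C_\lambda$ is invertible on a small
ball.

At $\lambda=0$ the values of $\Gamma^{-1}d\Gamma$ include the generators of
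$U$, $S_1$ and $S_2$. Next take $\beta_j=re^{i\vartheta}$ with small $r>0$,
and let the other parameters be zero. At $\vartheta=0$,
\[
 S_j^{-1}\partial_\vartheta S_j
 =\frac i2(\cosh2r-1)\Big(N_j+\frac12\Big)
 +\frac i4\sinh2r\,(a_j^{\dagger2}+a_j^2).
\]
So the span of $i1$ and the values of $\Gamma^{-1}d\Gamma$ contains $\fp$. We
conclude as in Theorem 3-3-3. \qedd

For the Kerr vacuum this is the known group $U(4)$ of \cite{PC,L2}.

\section{Limits of Universality}

Three examples show that the hypotheses of Theorem 3-3-3 are needed.

The first concerns the phase shifter. On a product of codes in different
modes, displacements plainly create no entanglement. A hidden product
structure can also occur within a single mode.

\head{Proposition 4-1} Let $n=1$ and $F_0=\ker(a^4+\pi^2)$, the four-component
cat manifold with $\vert\alpha\vert^2=\pi$. There is a unitary identification
$F_0\cong\C^2\otimes\C^2$ under which every holonomy of the family
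$D(\alpha)$ lies in $U(2)\otimes U(2)$.

\pf A basis of $F_0$ is $e_{st}=\exp(\sqrt{\pi/2}\,(s+it)z)$ with
$s,t=\pm1$. Since $e^{i\pi\epsilon/2}=i\epsilon$ for $\epsilon=\pm1$,
\[
 \langle e_{st}\vert e_{s't'}\rangle
 =e^{\frac\pi2(ss'+tt')}e^{\frac{i\pi}2(st'-ts')}
 =\big(ss'e^{\frac\pi2ss'}\big)\big(tt'e^{\frac\pi2tt'}\big).
\]
The $2\times2$ matrix $(ss'e^{\pi ss'/2})$ is positive definite, so it is the
Gram matrix of a basis $f_{+1},f_{-1}$ of $\C^2$. The map
$e_{st}\mapsto f_s\otimes f_t$ is therefore unitary. If $\sigma f_s=sf_s$, it
carries $\phi(a)$ to
\[
 \sqrt{\pi/2}\,(\sigma\otimes1+i\,1\otimes\sigma).
\]
Hence $\fk_0\subset u(2)\otimes1+1\otimes u(2)$, and (H3) applies. \qedd

By Corollary 3-3-4, adding rotations enlarges this group to $U(4)$.

Second, for $n\ge2$ no single $c$ works for all codes. Given $c\ne0$, choose
the modes so that $N_c$ is a multiple of $N_1$, and take the Kerr vacuum in
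these modes. Every generator of $\fk(c)$ then acts on one qubit only.

Third, loss invariance cannot be dropped. Let $F_0$ be the three-dimensional
space of two photons in two modes. The compressions of $a_j$, $a_ja_k$ and
their adjoints vanish, and $\fp\cong u(2)$ preserves $F_0$. So the holonomy
group of any Gaussian family has dimension at most $4$, while $\dim U(3)=9$.

\section{Further Generalization}

The family in Theorem 3-3-3 (ii) has $2n+1$ real parameters. With squeezing,
two parameters suffice, and the family can be chosen independently of the
code. One parameter never suffices, since a connection on a connected
one-dimensional manifold has a trivial or cyclic holonomy group.

Let $x_j=(a_j+a_j^\dagger)/\sqrt2$ and $p_j=(a_j-a_j^\dagger)/(i\sqrt2)$. We
set
\[
 q=\sum_{j=1}^n(x_j+p_j),\qquad X=i(q+q^2),\qquad
 Y=\frac12\sum_{j=1}^nr_j(a_j^{\dagger2}-a_j^2),\qquad r_j=5^j .
\]

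\head{Theorem 5-1} The family $Z(s,t)=e^{sX}e^{tY}$, $(s,t)\in\R^2$, has
$Hol(\cala)=U(m)$ on every loss-invariant code in $n$ modes. The loops may be
confined to any disc centered at the origin.

\pf We have $[Y,x_j]=-r_jx_j$ and $[Y,p_j]=r_jp_j$. So the monomials
\begin{equation}\label{mono}
 x_j,\quad p_j,\quad x_j^2,\quad p_j^2,\qquad
 x_jx_k,\quad p_jp_k,\quad x_jp_k\quad(j\neq k)
\end{equation}
are eigenvectors of $\ad Y$, with eigenvalues $\mp r_j$, $\mp2r_j$,
$\mp(r_j+r_k)$ and $r_k-r_j$. These are nonzero and differ for different
monomials, because expansions in base $5$ with digits $-2,\dots,2$ are
unique. Write $X=\sum_wX_w$ with $[Y,X_w]=wX_w$. Each monomial in
(\ref{mono}) occurs in $X$, so it is a multiple of one $X_w$ with $w\ne0$.

Put $y=\phi(Y)$. From $\omega=\sum_we^{-wt}X_w\,ds+Y\,dt$ and (\ref{curv}),
\[
 \calf(\partial_t,\partial_s)=\sum_we^{-wt}(\ad y-w)\phi(X_w).
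\]
Along the line $s=0$ we have $T(t)=e^{ty}$. Since $y$ is anti-hermitian, we
can write $\phi(X_w)=\sum_\nu X_{w\nu}$ with $[y,X_{w\nu}]=i\nu X_{w\nu}$ and
$\nu$ real. By (H1) and (H2),
\[
 \sum_{w,\nu}e^{(i\nu-w)t}(i\nu-w)X_{w\nu}\in\fh
 \qquad\mbox{for all small }t .
\]
The exponents $i\nu-w$ are distinct, because $w$ and $\nu$ are both real.
The exponentials are thus linearly independent, and each coefficient lies
in the complexification $\fh_\C$. For $w\ne0$ the factor $i\nu-w$ is nonzero,
so $\phi(X_w)\in\fh_\C$.

Hence $\fh_\C$ contains the compression of every monomial in (\ref{mono}).
These monomials and $1$ span a space containing $a_j$, $a_j^\dagger$ and
$a_j^\dagger a_k$ for all $j,k$. By Proposition 3-3-1,
$\fh_\C+\C1=gl(m,\C)$. Taking commutators gives $sl(m,\C)\subset\fh_\C$.
Finally $\tr\phi(x_1^2)=\sum_k\Vert x_1v_k\Vert^2>0$, so $\fh=u(m)$. \qedd

Two problems remain open. One is to bound the length of the loops in terms
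of the ideal $I$. The other is to classify the codes, such as that of
Proposition 4-1, on which displacements alone are not universal.

\section*{Appendix A : Proof of Proposition 3-3-1}

The reduction to simple irreducible subalgebras is a standard strategy in
quantum control, see \cite{ZS}. Besides elementary highest weight theory
\cite{H}, we use one consequence of the classification. A complex simple Lie
algebra with a nonzero invariant cubic polynomial is isomorphic to
$sl(\ell,\C)$ with $\ell\ge3$. Indeed, $3$ is the degree of a basic invariant
only in this case; see the tables of exponents in \cite{Bo}.

We may assume $m\ge2$. Let $\fg$ be the generated algebra. It is closed
under $\dagger$, hence reductive, and it is irreducible. So
$\fg=\C1\oplus\fs$, where $\fs$ is semisimple, traceless, irreducible and
closed under $\dagger$. We must show that $\fs=sl(m,\C)$.

Let $\fa\subset\fs$ be the span of the traceless parts of the $B_j$. Its
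elements commute, $\fa\cup\fa^\dagger$ is irreducible, and
\begin{equation}\label{prod}
 b^\dagger c\in\fg,\qquad cb^\dagger=b^\dagger c+[c,b^\dagger]\in\fg
 \qquad(b,c\in\fa).
\end{equation}
These properties are unchanged if $\fa$ is replaced by $\fa^\dagger$.

\head{Step 1} {\it The algebra $\fs$ is simple.}

Otherwise $\fs$ is a sum of two nonzero ideals. Then $\C^m=V_1\otimes V_2$ as
a Hilbert space, with $\dim V_i\geq2$, and each $c\in\fa$ has the form
$c_1\otimes1+1\otimes c_2$ with $c_1,c_2$ traceless. By irreducibility,
neither of the linear maps $c\mapsto c_i$ is zero. So we can choose
$b\in\fa$ with $b_1\ne0$ and $b_2\ne0$.

Elements of $\fg$ have no component in $sl(V_1)\otimes sl(V_2)$. Thus
(\ref{prod}) gives
\[
 b_1^\dagger\otimes c_2+c_1\otimes b_2^\dagger=0\qquad(c\in\fa).
\]
Hence every $c_1$ is a multiple of $b_1^\dagger$. In particular $b_1$ is, so
all $c_1$ and $c_1^\dagger$ are multiples of $b_1$. The nonscalar matrix
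$b_1\otimes1$ then commutes with $\fa\cup\fa^\dagger$, a contradiction.

\head{Step 2} {\it If $\tr x^3=0$ for all $x\in\fs$, then $m=2$ and
$\fs=sl(2,\C)$.}

Write $\{x,y\}=xy+yx$. Polarization gives $\tr(\{x,y\}z)=0$ for
$x,y,z\in\fs$. For $b,c\in\fa$ the matrix $\{b^\dagger,c\}$ lies in $\fg$ by
(\ref{prod}), and it is orthogonal to $\fs$ for the trace form. This form is
nondegenerate on $\fs$, so $\{b^\dagger,c\}=\kappa(b,c)1$. Clearly
$\kappa(b,b)>0$ for $b\neq0$. For $b,c,c'\in\fa$ we get
\[
 [cc',b^\dagger]=c\{c',b^\dagger\}-\{c,b^\dagger\}c'
 =\kappa(b,c')c-\kappa(b,c)c' .
\]
The left side is symmetric in $c,c'$ and the right side is antisymmetric, so
both vanish. Taking $b=c'\ne0$ shows that $\fa$ is a line, say $\C c$.

Now $c^2$ commutes with $c$ and $c^\dagger$. Hence $c^2$ and $c^{\dagger2}$
are scalars, as is $\{c,c^\dagger\}$. If $v$ is an eigenvector of $c$, the
span of $v$ and $c^\dagger v$ is then invariant under $c$ and $c^\dagger$.
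So $m=2$, and the nonzero semisimple algebra $\fs$ is $sl(2,\C)$.

\medskip
From now on we assume that $\tr x^3$ does not vanish identically on $\fs$.
Then there is an isomorphism $\rho:sl(\ell,\C)\to\fs$ with $\ell\ge3$. Compact
real forms are conjugate, so we may assume
$\rho(x^\dagger)=\rho(x)^\dagger$. The representation $\rho$ is not
self-dual, since self-duality would give $\tr\rho(x)^3=-\tr\rho(x)^3$. We put
$\fa_0=\rho^{-1}(\fa)$.

\head{Step 3} {\it The representation $\rho$ is an exterior power
$\bigwedge^k\C^\ell$ with $1\le k\le\ell-1$.}

Let $\tau$ be the highest root and $e=\rho(E_{1\ell})$ its root vector. The
matrix $e^2$ has weight $2\tau$, and $-2\tau$ is not a weight of $\fg$. Hence
$\tr(e^2G)=0$ for all $G\in\fg$. Two weights of $sl(\ell,\C)$ add up to
$-2\tau$ only if both are $-\tau$. Therefore
\[
 \tr\big(e^2\rho(x)\rho(y)\big)
 =x_{\ell1}\,y_{\ell1}\,\tr(e^2e^{\dagger2})
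 \qquad(x,y\in sl(\ell,\C)).
\]
Take $0\neq b\in\fa_0$ and $g\in SL(\ell,\C)$. Conjugating (\ref{prod}) by
$g$ gives $\rho(gb^\dagger g^{-1})\rho(gbg^{-1})\in\fg$, and so
\[
 (gb^\dagger g^{-1})_{\ell1}\,(gbg^{-1})_{\ell1}\,\tr(e^2e^{\dagger2})=0 .
\]
The first two factors are holomorphic functions on the connected group
$SL(\ell,\C)$. Neither is identically zero, because the conjugates of a
nonzero element span the simple algebra $sl(\ell,\C)$. So their product is
not identically zero, and $e^2=0$.

Let $\mu$ be the highest weight of $\rho$. Under the $sl(2,\C)$ of the root
$\tau$, the highest weight vector generates a module of dimension
$\langle\mu,\tau^\vee\rangle+1$. So $e^2=0$ forces
$\langle\mu,\tau^\vee\rangle\le1$. This number is the sum of the Dynkin
labels of $\mu$, and $\mu\ne0$. Hence $\mu$ is a fundamental weight, as
claimed.

\head{Step 4} {\it We have $k=1$ or $k=\ell-1$.}

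Suppose that $2\le k\le\ell-2$. Since $\bigwedge^2\C^4$ is self-dual, we have
$\ell\ge5$. The set $\fa_0\cup\fa_0^\dagger$ is irreducible on $\C^\ell$.
Otherwise the traceless part of the projection onto an invariant subspace
would give a nonscalar element of $\fs$ commuting with $\fa\cup\fa^\dagger$.

Let $u_1,\dots,u_\ell$ be any orthonormal basis of $\C^\ell$, and let
$W=u_5\wedge\dots\wedge u_{k+2}$, with $W=1$ if $k=2$. An element of $\fg$
changes at most one factor of a basis wedge. So its matrix element from
$u_1\wedge u_2\wedge W$ to $u_3\wedge u_4\wedge W$ is zero. We apply this to
$\rho(x)\rho(y)$ with $x=b^\dagger$, $y=c$ and $b,c\in\fa_0$. In this basis,
\begin{equation}\label{minor}
 x_{31}y_{42}-x_{41}y_{32}+y_{31}x_{42}-y_{41}x_{32}=0 .
\end{equation}

Choose $u_1=u$ to be a joint eigenvector of the commuting set $\fa_0$. Then
$y_{31}=y_{41}=0$, and (\ref{minor}) becomes $x_{31}y_{42}=x_{41}y_{32}$.
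Here $u_3,u_4$ is an arbitrary orthonormal pair orthogonal to $u,u_2$. So
the projections of $b^\dagger u$ and $cu_2$ to $\{u,u_2\}^\perp$ are linearly
dependent. As $u_2$ is any unit vector orthogonal to $u$, and $cu\in\C u$, we
obtain
\begin{equation}\label{wedge}
 u\wedge b^\dagger u\wedge v\wedge cv=0
 \qquad(v\in\C^\ell,\ b,c\in\fa_0).
\end{equation}

By irreducibility we can fix $b$ with $b^\dagger u\notin\C u$. Let $E$ be the
plane spanned by $u$ and $b^\dagger u$, and fix $c\in\fa_0$. By
(\ref{wedge}), for each $v\notin E$ there is a number $\gamma(v)$ with
\[
 cv\equiv\gamma(v)v\pmod E .
\]
If $v,v'$ are independent modulo $E$, linearity gives
$\gamma(v)=\gamma(v+v')=\gamma(v')$. Since $\dim\C^\ell/E\ge2$, the function
$\gamma$ is constant. The vectors outside $E$ span $\C^\ell$, so $c-\gamma1$
has its range in $E$. Consequently every subspace containing $E$ is
invariant under $\fa_0$.

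The same argument for $\fa_0^\dagger$ gives a plane $E'$ such that every
subspace containing $E'$ is invariant under $\fa_0^\dagger$. Then $E+E'$ is
invariant under both sets, and $2\le\dim(E+E')\le4<\ell$. This contradicts
irreducibility.

\medskip
By Step 4, $m=\ell$ and $\fs=sl(m,\C)$. Together with Step 2 this proves the
proposition. \qedd

\section*{Appendix B : Proof of Lemma 3-3-2}

The argument is an instance of the rigidity of semisimple subalgebras, see
\cite{R}. We use Whitehead's first lemma in the following form: every
$1$-cocycle of a real semisimple Lie algebra with values in a
finite-dimensional module is a coboundary.

The algebra $\fk(c)$ is spanned by iterated brackets of its generators, and
these are polynomials in the real and imaginary parts of $c$. So
$\dim\fk(c)$ takes its maximal value on the complement $\Omega$ of a proper
real algebraic set. Near each point of $\Omega$ a fixed set of brackets is
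a basis. Hence $c\mapsto\fk(c)$ is a smooth map from $\Omega$ to a Grassmann
manifold. We show that its differential is zero.

Let $c(t)$ be a smooth curve in $\Omega$, and put $\fk=\fk(c(0))$. The
derivative of $\fk(c(t))$ at $t=0$ is a linear map $\delta:\fk\to\fk^\perp$.
Explicitly, $\delta(G)$ is the component of $\dot G(0)$ in $\fk^\perp$, where
$G(t)\in\fk(c(t))$ is any smooth curve with $G(0)=G$. Differentiating a
bracket, and using $[\fk,\fk^\perp]\subset\fk^\perp$, we find
\[
 \delta([G,G'])=[\delta(G),G']+[G,\delta(G')] .
\]
Moreover $\delta$ vanishes on $\fk_0$, where constant curves may be used.

The algebra $\fk$ is irreducible, so it is the sum of $i\R1$ and a semisimple
ideal. By Whitehead's lemma and $\delta(i1)=0$, there is $\Xi\in\fk^\perp$
with $\delta(G)=[G,\Xi]$ for all $G\in\fk$. This $\Xi$ commutes with $\fk_0$,
so it is a scalar. Hence $\delta=0$.

It follows that $\fk(c)$ is locally constant on $\Omega$. For $c\in\Omega$ it
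therefore contains $i\phi(N_{c'})$ for all $c'$ in an open set. These
operators $iN_{c'}$ span $\fp$ over $\R$, because a hermitian form that
vanishes on an open set is zero. Thus $\phi(\fp)\subset\fk(c)$. \qedd

\begin{thebibliography}{99}
\bibitem{F} K. Fujii : Mathematical Foundations of Holonomic Quantum
Computer II, arXiv preprint, January 2001.
\bibitem{ZR} P. Zanardi and M. Rasetti : Holonomic Quantum Computation,
Phys. Lett. A264(1999), 94, quant-ph/9904011.
\bibitem{WZ} F. Wilczek and A. Zee : Appearance of gauge structure in simple
dynamical systems, Phys. Rev. Lett. 52(1984), 2111.
\bibitem{PC} J. Pachos and S. Chountasis : Optical Holonomic Quantum
Computer, quant-ph/9912093.
\bibitem{L1} D. Lucarelli : Chow's theorem and universal holonomic quantum
computation, quant-ph/0111078.
\bibitem{L2} D. Lucarelli : Control aspects of holonomic quantum computation,
quant-ph/0202055.
\bibitem{PBS} J. Pinske, V. Burgtorf and S. Scheel : Particle-Number Threshold
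for Non-Abelian Geometric Phases, arXiv:2301.11999.
\bibitem{A} V. V. Albert et al. : Holonomic quantum control with continuous
variable systems, Phys. Rev. Lett. 116(2016), 140502, arXiv:1503.00194.
\bibitem{GLB} J. Garcia-Nila, A. Lanka and T. A. Brun : Holonomic quantum
gates via continuous measurement in bosonic codes: GKP and cat states,
arXiv:2608.11369.
\bibitem{M} M. Mirrahimi et al. : Dynamically protected cat-qubits: a new
paradigm for universal quantum computation, New J. Phys. 16(2014), 045014.
\bibitem{Y} M. Yuan et al. : Universal Control in Bosonic Systems with Weak
Kerr Nonlinearities, arXiv:2312.15783.
\bibitem{KN} S. Kobayashi and K. Nomizu : Foundations of Differential
Geometry, Vol. I, Interscience, 1963.
\bibitem{B} D. Burgarth et al. : Exponential rise of dynamical complexity in
quantum computing through projections, Nat. Commun. 5(2014), 5173.
\bibitem{ZS} R. Zeier and T. Schulte-Herbr\"uggen : Symmetry Principles in
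Quantum Systems Theory, arXiv:1012.5256.
\bibitem{H} J. E. Humphreys : Introduction to Lie Algebras and Representation
Theory, Springer, 1972.
\bibitem{Bo} N. Bourbaki : Lie Groups and Lie Algebras, Chapters 4--6
(Plates I--IX) and Chapters 7--9 (Ch. VIII, \S8), Springer, 2002 and 2005.
\bibitem{R} R. W. Richardson : A rigidity theorem for subalgebras of Lie and
associative algebras, Illinois J. Math. 11(1967), 92.
\end{thebibliography}

\end{document}
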